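# A short proof of Shelah's theorem on full Souslin trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree is full if each limit level omits at most one branch. Answering a question of Kunen, Shelah showed that a full Souslin tree can be forced at a Mahlo cardinal. We give a short proof for the same forcing under the same hypothesis. It uses no auxiliary forcing, no system of distinguished branches, no elementary submodels and no pressing down. Two supplements construct such trees in $L$ without square principles and show that Shelah's hypothesis is necessary.

## 1. Introduction

### Definitions

Throughout, "inaccessible" means strongly inaccessible, limit ordinals are nonzero, $\lambda$ is inaccessible, and $E\subseteq\lambda$ is a set of limit ordinals. The length of a sequence $t$ is $\ell(t)$.

As in [Sh], a *tree of height $\alpha$*, for a limit ordinal $\alpha$, is a nonempty set $T\subseteq 2^{<\alpha}$ such that:

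- $T$ is closed under initial segments;
- $t^\frown0,\ t^\frown1\in T$ for all $t\in T$;
- every node has extensions in $T$ of arbitrarily large length below $\alpha$.

We write $\operatorname{ht}(T)=\alpha$ and $T{\restriction}\delta=T\cap2^{<\delta}$. The set of *branches* of $T$ is
$$[T]=\{b\in2^\alpha: b{\restriction}\beta\in T\text{ for all }\beta<\alpha\}.$$

For limit $\delta<\alpha$, a member of $[T{\restriction}\delta]\setminus T$ is *omitted at $\delta$*. The tree is *full* if at most one branch is omitted at each limit $\delta<\alpha$. It is *$E$-full* if, in addition, omissions occur only at levels in $E$.

A *$\lambda$-Souslin tree* is a tree of height $\lambda$ with no antichain of size $\lambda$. It has no branch of length $\lambda$ either, since the nodes splitting off from a branch form an antichain.

The principle $\diamondsuit(E\cap\mu)$ asserts that there are $\nu_\delta\in2^\delta$, for $\delta\in E\cap\mu$, such that for every $x\in2^\mu$ and every club $D\subseteq\mu$, some $\delta\in D\cap E$ satisfies $x{\restriction}\delta=\nu_\delta$.

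The forcing $\mathbb Q_E$ consists of the $E$-full trees $p$ of height less than $\lambda$ in which every node has an extension in $[p]$. A condition $q$ *extends* $p$ if $q{\restriction}\operatorname{ht}(p)=p$. The name $\dot T$ denotes the union of the generic filter.

### The theorem

**Theorem 1 (Shelah).** *Assume*
$$\{\mu<\lambda:\ \mu\text{ is inaccessible and }\diamondsuit(E\cap\mu)\text{ holds}\}\text{ is stationary in }\lambda.\tag{H}$$
*Then $\mathbb Q_E$ adds no sequences of ordinals of length less than $\lambda$, preserves cardinals, cofinalities and cardinal arithmetic, and forces that $\dot T$ is an $E$-full $\lambda$-Souslin tree.*

Shelah's Hypothesis 1.2 is (H) for a set he calls $S_0$, and (H) persists when $E$ is enlarged. When $E$ is the set of all limit ordinals below $\lambda$, $\mathbb Q_E$ is exactly his forcing, and we obtain his main theorem [Sh, Theorem 1.7]. Taking $E=S_0$ gives the $S_0$-full tree of [Sh, Corollary 1.9].

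In $L$, diamond holds at every regular uncountable cardinal [Je]. So (H) holds there at every Mahlo cardinal, with $E$ the set of all limit ordinals. This answers Kunen's question [Mi, Problem 15.13].

### Previous proofs

Shelah seals a maximal antichain by building a chain of conditions of inaccessible length $\mu$, omitting branches guessed by diamond along the way. To pass limit stages he uses a second forcing $\mathbb Q^*$, whose conditions assign a distinguished branch to every node. The chain is built inside an elementary submodel. The distinguished branches are extended coherently, steered through the antichain, and never omitted. Finally, stationarily many correct guesses, Fodor's lemma and a pigeonhole argument show that every surviving branch is distinguished.

Rinot, Yadai and You [RYY] later gave forcing-free constructions. They obtain a full $\kappa$-Souslin tree when $\kappa$ is subtle and the proxy principle $\boxtimes^-(\kappa)$ holds. They also show that full Souslin trees can exist at successor cardinals as small as $\aleph_2$, a case not treated here. Their constructions combine coherent club sequences having a guessing property with a new diamond principle for trees. I know of no earlier proof of Theorem 1 itself other than Shelah's.

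### What is new

The forcing, and the plan of omitting diamond guesses along a chain of length $\mu$, are Shelah's. We change the rule for omitting them:

> **Omit the guessed branch unless it already passes through the antichain.**

This rule does both jobs for which the distinguished branches were needed. Once a node is forced into the antichain, the rule omits nothing above it, so limit stages are conditions. A branch that is guessed correctly even once and survives must pass through the antichain, so the antichain is sealed. Thus $\mathbb Q^*$, the distinguished branches and the Fodor argument all disappear. A closure point of one function replaces the elementary submodel.

**Section 2 is the complete proof of Theorem 1.** It uses only basic facts about forcing and clubs. Sections 3 and 4 prove two supplements, which are not needed for it.

**Theorem 2.** *Assume $V=L$. Suppose that $\lambda$ is not weakly compact, and that $E\cap\mu$ is stationary in $\mu$ for stationarily many inaccessible $\mu<\lambda$. Then there is an $E$-full $\lambda$-Souslin tree.*

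This gives Shelah's closing result [Sh, Corollary 1.12], which he sketches using squared diamond sequences. The exclusion of weakly compact cardinals is not stated there, but is needed, since they carry no Souslin trees. Our proof uses only condensation.

**Theorem 3.** *If there is an $E$-full $\lambda$-Souslin tree, in the sense defined above, then* (H) *holds. In particular, $\lambda$ is Mahlo.*

To my knowledge Theorem 3 is new. It shows that the hypothesis of Theorem 1 cannot be weakened.

## 2. Proof of Theorem 1

For a condition $p$ of height $\delta$, put
$$p^+=p\cup\{c^\frown s: c\in[p],\ s\in2^{<\omega}\}.$$
If $\delta\in E$ and $b\in[p]$, let $p^{-b}$ be $p^+$ with $b$ and its extensions removed. Both are conditions of height $\delta+\omega$ extending $p$. For $p^{-b}$, note that each $t\in p$ lies on at least two branches of $p$, one through $t^\frown0$ and one through $t^\frown1$.

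A *chain* is a sequence $\langle p_i:i<\theta\rangle$ of conditions, each properly extending the earlier ones, with $p_i=\bigcup_{j<i}p_j$ for limit $i$. A node $t$ is *safe* for the chain if there is $j<\theta$ such that $t\in p_j$ and, whenever $j\le i<\theta$, every branch of $p_i$ extending $t$ belongs to $p_{i+1}$.

**Lemma.** *Let $p$ be the union of a chain of limit length $\theta<\lambda$. If every node of $p$ has a safe extension, then $p$ is a condition.*

*Proof.* The only requirement that is not immediate is that every node lie on a branch of $p$. It suffices to check this for a safe node $t$. Let $j$ witness its safety, and put $p_\theta=p$. We choose an increasing sequence of branches $b_i\in[p_i]$ extending $t$, for $j\le i\le\theta$.

The branch $b_j$ exists because $p_j$ is a condition. Given $b_i$, safety gives $b_i\in p_{i+1}$, so $b_i$ extends to a branch $b_{i+1}$ of the condition $p_{i+1}$. At limits take unions. Then $t\subseteq b_\theta\in[p]$. ∎

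### Preservation

Let $\theta<\lambda$ be a limit ordinal, and let $D_i$, for $i<\theta$, be dense open among the extensions of a condition $p_0$. Choose $p_{i+1}\in D_i$ extending $p_i^+$, and take unions at limits. Every node is safe, so these unions are conditions by the Lemma. The condition $p_\theta$ lies in every $D_i$ and has height at least $\theta$.

Hence $\mathbb Q_E$ is ${<}\lambda$-distributive, and $\dot T$ is forced to be an $E$-full tree of height $\lambda$. Since $|\mathbb Q_E|\le\lambda$, all cardinals and cofinalities are preserved. So is each power $\kappa^\theta$: by distributivity if $\theta<\lambda$, and by counting nice names if $\theta\ge\lambda$.

### The Souslin property

Suppose that $p_0$ forces $\dot A$ to be a maximal antichain of $\dot T$. It suffices to find an extension of $p_0$ forcing $|\dot A|<\lambda$.

Say that a condition $q$ *covers* a sequence $x$ if $q\Vdash s\in\dot A$ for some initial segment $s\subseteq x$. This remains true when $q$ or $x$ is extended.

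**Choosing $\mu$.** Let $q$ extend $p_0$. Each $t\in q$ is forced by $q$ to be comparable with a member of $\dot A$. So the conditions that contain and cover some extension of $t$ are dense open among the extensions of $q$. As $|q|<\lambda$, distributivity gives an extension $F(q)$ of $q$ such that
$$\text{every node of }q\text{ has an extension in }F(q)\text{ that }F(q)\text{ covers.}\tag{1}$$

For each $\beta<\lambda$ there are fewer than $\lambda$ conditions of height at most $\beta$. Thus club many $\mu<\lambda$ satisfy
$$\operatorname{ht}(q)<\mu\ \Longrightarrow\ \operatorname{ht}(F(q))<\mu\qquad\text{for all }q\text{ extending }p_0.\tag{2}$$
By (H), fix such a $\mu>\operatorname{ht}(p_0)$ that is inaccessible and carries a diamond sequence $\langle\nu_\delta:\delta\in E\cap\mu\rangle$.

**The chain.** Define $\langle p_i:i\le\mu\rangle$ by taking unions at limits and, writing $\delta=\operatorname{ht}(p_i)$, setting
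$$p_{i+1}=\begin{cases}F(p_i^{-\nu_\delta})&\text{if }\delta\in E,\ \nu_\delta\in[p_i],\text{ and }p_i\text{ does not cover }\nu_\delta,\\[2pt] F(p_i^{+})&\text{otherwise.}\end{cases}$$
By (2) and the regularity of $\mu$, the heights remain below $\mu$ for $i<\mu$.

We check that the union at a limit stage $\theta\le\mu$ is a condition. Let $t\in p_j$ with $j<\theta$. By (1), $t$ has an extension $u\in p_{j+1}$ that $p_{j+1}$ covers. For $j<i<\theta$, every branch of $p_i$ extending $u$ is covered by $p_i$, and so belongs to $p_{i+1}$. Thus $u$ is safe, and the Lemma applies.

**The antichain is sealed.** Let $b\in[p_\mu]$. The heights of the $p_i$, for $i<\mu$, form a club in $\mu$. So there is $i<\mu$ such that $\delta=\operatorname{ht}(p_i)$ lies in $E$ and $b{\restriction}\delta=\nu_\delta$. This branch of $p_i$ was not omitted, since $b{\restriction}\delta\in p_\mu$. Therefore $p_i$ covers $b{\restriction}\delta$.

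Consequently $p_\mu$ forces that every node of $\dot T$ of length at least $\mu$ properly extends a member of $\dot A$. As $\dot A$ is an antichain, $p_\mu$ forces $\dot A\subseteq 2^{<\mu}$, and hence $|\dot A|<\lambda$. This proves Theorem 1. ∎

## 3. The same rule in $L$: proof of Theorem 2

We combine the rule with Jensen's method of least counterexamples and condensation [Je]. Shrinking $E$, we may assume that it consists of cardinals.

Since $\lambda$ is inaccessible and not weakly compact, there is a set $R\subseteq2^{<\lambda}$ that is closed under initial segments, has members of every length below $\lambda$, and has no branch of length $\lambda$. To obtain it, enumerate a $\lambda$-Aronszajn tree level by level in order type $\lambda$. For each node $\xi$, take the characteristic function in $2^\xi$ of its set of predecessors, and close under initial segments. We use the notation for restrictions and branches for all sets closed under initial segments.

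### Construction

We define $T$ level by level, starting with the empty sequence and giving each node both immediate successors. Suppose that $\delta\le\lambda$ is a limit ordinal and $T{\restriction}\delta$ is defined. A *$\delta$-antichain* is a maximal antichain of $T{\restriction}\delta$ whose members have lengths unbounded in $\delta$.

- Let $A_\delta$ be the $<_L$-least $\delta$-antichain, provided that it exists and no member of $[R{\restriction}\delta]$ precedes it in $<_L$. Otherwise $A_\delta$ is undefined.
- If $A_\delta$ is defined, let $x_\delta$ be the $<_L$-least member of $[T{\restriction}\delta]$ with no initial segment in $A_\delta$, if there is one.

For $\delta<\lambda$, level $\delta$ of $T$ is $[T{\restriction}\delta]$, except that we omit $x_\delta$ if it is defined and $\delta\in E$.

**Claim 1.** *For each inaccessible $\alpha\le\lambda$ there is a club $C_\alpha\subseteq\alpha$ of limit ordinals such that the following hold for all $\delta\in C_\alpha$.*

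*(a) If $A_\alpha$ is defined, then $A_\delta=A_\alpha\cap2^{<\delta}$. If $x_\alpha$ is also defined, then $x_\delta=x_\alpha{\restriction}\delta$.*

*(b) If $\alpha<\lambda$ and $A_\alpha$ is undefined, then $A_\delta$ is undefined.*

*Proof.* If $\alpha<\lambda$, let $r$ be the $<_L$-least member of the nonempty set $[R{\restriction}\alpha]$. For club many $\delta<\alpha$ there is $N\prec L_{\alpha^+}$ with $N\cap\alpha=\delta$ and $2^{<\delta}\subseteq N$, which contains $\alpha$, $T{\restriction}\alpha$, $R{\restriction}\alpha$, and whichever of $A_\alpha,x_\alpha,r$ are defined. By condensation, $N$ collapses to some $L_\beta$. The collapse sends $\alpha$ to $\delta$, each $X\subseteq2^{<\alpha}$ in $N$ to $X\cap2^{<\delta}$, and each $x\in2^\alpha\cap N$ to $x{\restriction}\delta$.

The statement "$A=A_\alpha$" says that $A$ is an $\alpha$-antichain and that no $<_L$-predecessor of $A$ is an $\alpha$-antichain or a branch of $R{\restriction}\alpha$. Similarly, "$x=x_\alpha$" involves only absolute properties of $x$ and its $<_L$-predecessors, with parameters $T{\restriction}\alpha$ and $A_\alpha$. Both $L_{\alpha^+}$ and $L_\beta$ are initial segments of $<_L$ and compute this order correctly. So they evaluate such statements correctly, and elementarity gives (a).

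In case (b), no $\alpha$-antichain is $\le_L r$. By the same argument, no $\delta$-antichain is $\le_L r{\restriction}\delta$. Since $r{\restriction}\delta\in[R{\restriction}\delta]$, $A_\delta$ is undefined. ∎

**Claim 2.** *For every limit $\alpha<\lambda$, $T{\restriction}\alpha$ is a condition of $\mathbb Q_E$ of height $\alpha$.*

*Proof.* We use induction on $\alpha$. The case $\alpha=\omega$ is clear. If $\alpha=\delta+\omega$ with $\delta$ a limit, then $T{\restriction}\alpha$ has the form $p^+$ or $p^{-b}$.

Otherwise, every club $c\subseteq\alpha$ of limit ordinals gives a chain $\langle T{\restriction}\delta:\delta\in c\rangle$ with union $T{\restriction}\alpha$. By the Lemma, it suffices to choose $c$ so that every node has a safe extension.

*Case 1: $\alpha$ is not a limit cardinal.* Then $E\cap\alpha$ is bounded in $\alpha$. Choose $c$ disjoint from $E$. Every node is safe.

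*Case 2: $\alpha$ is a singular cardinal.* Choose $c$ of order type $\theta=\operatorname{cf}(\alpha)$. We count as in [RYY, Observation 2.2(2)]. By induction, a given node $t$ has an extension $s\in T$ of length $\ell(t)+\theta^+<\alpha$. The nodes
$$(s{\restriction}\xi)^\frown(1-s(\xi)),\qquad \ell(t)\le\xi<\ell(s),\tag{3}$$
are $\theta^+$ pairwise incomparable extensions of $t$. At most $\theta$ branches are omitted at levels in $c$, and each extends at most one of these nodes. So one of the nodes is safe.

*Case 3: $\alpha$ is a regular limit cardinal.* By GCH, $\alpha$ is inaccessible. Take $c=C_\alpha$. If $A_\alpha$ is undefined, nothing is omitted at levels in $c$, by Claim 1(b). Otherwise every node has an extension $u\in T{\restriction}\alpha$ with an initial segment $a\in A_\alpha$. For $\delta\in c$ above $\ell(u)$ we have $a\in A_\delta$, so no branch omitted at $\delta$ extends $u$. Thus $u$ is safe. ∎

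### Conclusion

By Claim 2, $T$ is an $E$-full tree of height $\lambda$. Suppose it is not Souslin. Then there is a $\lambda$-antichain, and $A_\lambda$ is defined because $[R]=\emptyset$. Choose an inaccessible $\mu\in C_\lambda$ with $E\cap\mu$ stationary in $\mu$. Then $A_\mu=A_\lambda\cap2^{<\mu}$.

If $x_\mu$ were defined, then for $\delta\in E\cap C_\mu$ its initial segment $x_\mu{\restriction}\delta=x_\delta$ would have been omitted. This contradicts $x_\mu\in[T{\restriction}\mu]$. So every branch of $T{\restriction}\mu$ has an initial segment in $A_\mu$. Hence $A_\lambda\subseteq2^{<\mu}$, contradicting unboundedness. ∎

## 4. The hypothesis is necessary: proof of Theorem 3

Let $T$ be an $E$-full $\lambda$-Souslin tree, and let $C\subseteq\lambda$ be a club. We may assume that $C$ consists of uncountable strong limit cardinals. We shall find an inaccessible $\mu\in C$ at which $\diamondsuit(E\cap\mu)$ holds.

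For $n<\omega$, put $Z_n=\{\gamma+k:\gamma\in C,\ k<n\}$. Call $s$ an *$n$-extension* of $t$ if $t\subseteq s\in T$ and $s(\xi)=0$ for all $\xi\in Z_n$ with $\ell(t)\le\xi<\ell(s)$. This relation is transitive. The union of an increasing sequence of fewer than $\lambda$ many $n$-extensions of $t$ is again one, unless it is an omitted branch.

**Choosing $\mu$.** The root cannot have a $1$-extension $s_\gamma$ of every length $\gamma\in C$, since the nodes $s_\gamma{}^\frown1$ would form an antichain of size $\lambda$. So there is a least $\mu<\lambda$ such that, for some $n<\omega$ and some $t\in T$ with $\ell(t)<\mu$, the node $t$ has no $n$-extension of length $\mu$. Fix such $n$ and $t$. By minimality,
$$\text{for every }m<\omega,\text{ each }u\in T{\restriction}\mu\text{ has }m\text{-extensions of all lengths in }[\ell(u),\mu).\tag{4}$$

The ordinal $\mu$ is a limit, since we can always append $0$. If $Z_n\cap\mu$ were bounded in $\mu$, we could take an $n$-extension of $t$ past the bound and then extend it arbitrarily in $T$ to length $\mu$. This would be an $n$-extension of $t$. Thus $C\cap\mu$ is unbounded in $\mu$, and $\mu\in C$.

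**The cardinal $\mu$ is regular.** Suppose that $\theta=\operatorname{cf}(\mu)<\mu$, and let $c\subseteq\mu$ be a club of order type $\theta$. By (4), take an $n$-extension $s$ of $t$ of length $\ell(t)+\theta^+$. The nodes in (3) with $\xi\notin Z_n$ are $\theta^+$ pairwise incomparable $n$-extensions of $t$. So one of them, $u$, is extended by no branch omitted at a level in $c\cup\{\mu\}$.

Build increasing $n$-extensions of $u$ whose lengths run through the points of $c\cup\{\mu\}$ above $\ell(u)$. Use (4) at nonlimit steps and take unions at limits. The last is an $n$-extension of $t$ of length $\mu$, a contradiction. Hence $\mu$ is inaccessible.

**Diamond holds at $\mu$.** The nodes $t^\frown0^n{}^\frown0$ and $t^\frown0^n{}^\frown1$ are incomparable $n$-extensions of $t$. Replacing $t$ by one of them, we may assume that no branch omitted at $\mu$ extends $t$. Since $t$ still has no $n$-extension of length $\mu$,
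$$\text{no increasing sequence of }n\text{-extensions of }t\text{ has lengths cofinal in }\mu.\tag{5}$$

Fix $h:C\cap\mu\to2^{<\mu}$ taking each value unboundedly often. For $\delta\in E\cap\mu$, if a branch $\eta$ is omitted at $\delta$, put
$$\nu_\delta=\bigcup\{h(\gamma):\gamma\in C,\ \ell(t)\le\gamma<\delta,\ \eta(\gamma+n)=1\},$$
provided that this union belongs to $2^\delta$. In all other cases choose $\nu_\delta\in2^\delta$ arbitrarily.

Let $x\in2^\mu$, and let $D\subseteq\mu$ be a club. We build increasing $n$-extensions $t_i$ of $t_0=t$, each of length less than $\mu$. Given $t_i$, choose $\beta_i\in D$ and $\gamma_i\in C\cap\mu$ with
$$\ell(t_i)<\beta_i<\gamma_i\qquad\text{and}\qquad h(\gamma_i)=x{\restriction}\beta_i.$$
By (4), take an $(n+1)$-extension $s$ of $t_i$ of length $\gamma_i$, and set $t_{i+1}=s^\frown0^n{}^\frown1$. At limits take the union, as long as it lies in $T$.

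By (5), the construction stops at some limit $i<\mu$. Then $\eta=\bigcup_{j<i}t_j$ is omitted at $\delta=\sup_{j<i}\beta_j<\mu$, so $\delta\in D\cap E$. For $\gamma\in C\cap[\ell(t),\delta)$, the construction gives $\eta(\gamma+n)=1$ exactly when $\gamma=\gamma_j$ for some $j<i$. Therefore
$$\nu_\delta=\bigcup_{j<i}x{\restriction}\beta_j=x{\restriction}\delta.$$
This proves $\diamondsuit(E\cap\mu)$, and with it Theorem 3. ∎

**Corollary.** *For inaccessible $\lambda$, $\mathbb Q_E$ forces that $\dot T$ is $\lambda$-Souslin if and only if* (H) *holds.*

*Proof.* One direction is Theorem 1. For the other, note that the distributivity argument in Section 2 did not use (H). So $\lambda$ remains inaccessible in the extension, and the set displayed in (H) is unchanged. By Theorem 3 this set is stationary in the extension, and hence also in the ground model. ∎

## References

[Je] R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972), 229–308.

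[Mi] A. W. Miller, *Arnie Miller's problem list*, in: Set Theory of the Reals (Ramat Gan, 1991), Israel Math. Conf. Proc. 6 (1993), 645–654.

[RYY] A. Rinot, S. Yadai and Z. You, *Full Souslin trees at small cardinals*, J. London Math. Soc. 110 (2024), no. 1, e12957. Numbering follows arXiv:2308.00299.

[Sh] S. Shelah, *On full Souslin trees*, Colloq. Math. 79 (1999), 1–7. Numbering follows arXiv:math/9608215.
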